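\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Canonical triangulations from generic base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A base point in a complete hyperbolic three--manifold determines a Dirichlet domain and a dual Delaunay decomposition. We prove that if the manifold is orientable and the base point is generic, then every Delaunay cell is a simplex, apart from one unavoidable exception at rectangular cusps. This genericity statement goes back to J{\o}rgensen and Marden, whose proof has a gap; Kapovich later posed it as a conjecture. We also show that it fails for some non--orientable three--manifolds and in every dimension above three.
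\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $M=\HH^3/\Gamma$ be a complete hyperbolic $3$--manifold and let $x$ be a point of $\HH^3$. The Voronoi cells of the orbit $\Gamma x$ are the translates of the Dirichlet domain centered at $x$. The tiles that contain a given point $y$ are indexed by the finite set
$$N(x,y):=\{g\in\Gamma~|~d(y,gx)=d(y,\Gamma x)\}.$$
The convex hulls of the sets $N(x,y)x$, for $y\in\HH^3$, are the cells of the dual \emph{canonical}, or \emph{Delaunay}, decomposition $\mathcal{D}_x$. The tiling is \emph{simple} if all these cells are simplices. In that case each of its edges lies in exactly three tiles and each vertex in exactly four.

When $x$ is replaced by the cusps of $M$, one obtains the decomposition of Epstein and Penner \cite{EP}. Gu\'eritaud and Schleimer \cite{GS} predict its behavior under Dehn filling on the assumption, among others, that its cells are tetrahedra. As they point out, it is awkward to call this assumption generic, since the manifolds form a countable set. An interior base point does have three degrees of freedom, and one expects that a small perturbation will remove all coincidences. The difficulty is that the whole orbit moves with $x$. Five orbit points cannot be put in general position one at a time, and they might stay on a common sphere for \emph{every} $x$.

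This does happen in one familiar situation. Call \emph{cusp rectangle} a subset $\{g,gu,gv,guv\}$ of $\Gamma$, where $u,v$ are orthogonal translations generating a maximal parabolic subgroup. Such a set carries any $x$ to four points of a circle. Our main result is that nothing else goes wrong.

\begin{theorem} \label{thm:main}
Let $\Gamma$ be a discrete, torsion--free group of orientation--preserving isometries of $\HH^3$. There is a countable union $\Sigma$ of algebraic surfaces of degree at most $4$, in the projective model, such that for all $x\in\HH^3\smallsetminus\Sigma$ and all $y\in\HH^3$, either
\begin{enumerate}[(i)]
\item the points of $N(x,y)x$ are the vertices of a non--degenerate simplex; or
\item $N(x,y)$ consists of a cusp rectangle and at most one other element.
\end{enumerate}
In particular, if $M$ has no rectangular cusp of rank two, then the Dirichlet tiling is simple for almost every base point.\end{theorem}

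No finiteness hypothesis is made on $\Gamma$. For closed manifolds we obtain

\begin{corollary} \label{cor:closed}
If $M$ is a closed orientable hyperbolic $3$--manifold, then for all $x$ in an open dense set of full measure, $\mathcal{D}_x$ is a geodesic triangulation of $M$ with one vertex.
\end{corollary}

One might expect a soft transversality argument to prove Theorem \ref{thm:main}. The next result shows that any proof must use both the orientation and the dimension.

\begin{theorem} \label{thm:counter}
There exist
\begin{enumerate}[(a)]
\item a non--orientable complete hyperbolic $3$--manifold, and
\item for each $d\geq 4$, a complete hyperbolic $d$--manifold with cyclic loxodromic fundamental group, orientable if $d\geq 5$,
\end{enumerate}
in which, for a non--empty open set of base points, the Delaunay decomposition has a cell with six affinely dependent vertices.
\end{theorem}

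In dimension two, the genericity of Dirichlet polygons is discussed by Beardon \cite{Be}. J{\o}rgensen and Marden \cite{JM} stated the three--dimensional result in 1988. Their argument requires certain algebraic conditions on $x$ to be non--trivial, and D\'{\i}az and Ushijima \cite{DU} found that this had not been established. Kapovich \cite{Ka} needed simple tilings to construct projective varieties with prescribed fundamental group. For groups without parabolics he proved that the generic tiling is simple \emph{away from its vertices}, and he left the vertices as a conjecture. To our knowledge this was the best result available. Cyclic groups were understood earlier, through the work of J{\o}rgensen \cite{Jo} and of Drumm and Poritz \cite{DP}; their Delaunay cells form the layered solid tori of \cite{GS}. In a different direction, Ge \cite{Ge} recently proved that every cusped hyperbolic $3$--manifold of finite volume has a geometric ideal triangulation, starting from the Epstein--Penner cells. In Corollary \ref{cor:closed} the canonical cells are themselves tetrahedra.

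The present paper adds the following.
\begin{itemize}
\item We treat the vertices of the tiling. We show that five orbit points which remain cospherical as $x$ moves, no four of them being cocircular, must come from a coset of an abelian subgroup (Proposition \ref{prop:aligned}).
\item Parabolic elements are allowed, and the exceptional cells are identified.
\item The cyclic case receives a short direct proof (Proposition \ref{prop:cyclic}), which does not use the Farey combinatorics of \cite{DP,GS}.
\end{itemize}
We do not treat groups with torsion, non--orientable manifolds without cusps, or ideal base points. In particular, Kapovich also allows certain orientation--reversing elements, and we settle his conjecture only in their absence.

The paper is organized as follows. Section \ref{sec:circuits} translates the problem into linear algebra. Section \ref{sec:abelian} deals with abelian groups. Section \ref{sec:persistent}, the heart of the paper, reduces the general case to that one. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

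\section{Circuits in Minkowski space}
\label{sec:circuits}

In this section we fix notation and define the set $\Sigma$. Until Section \ref{sec:counter}, the group $\Gamma$ is as in Theorem \ref{thm:main}.

\subsection{Generic points} \label{sec:generic}

Let $V=\RR^{3+1}$, with Lorentzian product $\langle\cdot,\cdot\rangle$. We view $\HH^3$ as the upper sheet of $\{\langle x,x\rangle=-1\}$, so that $\cosh d(x,y)=-\langle x,y\rangle$. A sphere centered at $y$ lies in an affine hyperplane $\langle y,\cdot\rangle=\text{const}$, which misses the origin. For points of a sphere, affine and linear independence are therefore equivalent, and mean that the points span a non--degenerate hyperbolic simplex.

For each finite set $\{g_0,\dots,g_m\}\subset\Gamma$, consider the rank of the family $(g_ix-g_0x)_{1\leq i\leq m}$ as a function of $x\in V$. We call $x\in\HH^3$ \emph{generic} if all these ranks take their maximal values at $x$. Each rank is maximal wherever a certain non--zero minor, homogeneous of degree at most $4$ in $x$, does not vanish. We let $\Sigma$ be the union of the zero sets of these minors. It has measure zero, and all points of $\HH^3\smallsetminus\Sigma$ are generic.

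\begin{definition}
A finite set $S\subset\Gamma$ is a \emph{circuit at $x$} if the points of $Sx$ lie on a sphere of $\HH^3$, are affinely dependent, and are minimal for the latter property.
\end{definition}

The group $\Gamma$ acts freely on $\HH^3$, and a line of $V$ meets $\HH^3$ at most twice. Hence a circuit has four or five elements. If $S$ is a circuit at one generic point, then $Sx$ is affinely dependent for \emph{every} $x\in V$.

\subsection{Aligned sets}

We recall the standard facts about stabilizers $\Gamma_\xi$ of points $\xi\in\partial_\infty\HH^3\simeq\PP^1\CC$. Two non--trivial elements of $\Gamma$ with a common fixed point have the same fixed points. A non--trivial $\Gamma_\xi$ is either generated by one loxodromy, or is a discrete group of parabolic translations.

\begin{definition}
A set $S\subset\Gamma$ is \emph{aligned} if it is contained in a coset $g\Gamma_\xi$, i.e.\ if all its elements send some point $\xi$ to the same place. When $|S|\geq 2$ we call $S$ \emph{loxodromic} or \emph{parabolic}, according to the type of $\Gamma_\xi$.
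\end{definition}

By the facts just recalled, the union of two aligned sets with two elements in common is aligned.

\begin{observation} \label{obs:parabolic}
A circuit with five elements contains no parabolic aligned set with four elements. Indeed, let $w$ be a null vector representing $\xi$, and let $y$ be the center of the sphere. The linear forms $\langle y,\cdot\rangle$ and $\langle gw,\cdot\rangle$ are independent, and both are constant on the four points, which thus lie in an affine plane.
\end{observation}

\subsection{Spinors} \label{sec:spinors}

Identify $V$ with the space of Hermitian $2\times 2$ matrices, so that $\langle x,x\rangle=-\det x$. An element $g\in\Gamma$ with lift $p\in SL_2(\CC)$ acts by $x\mapsto pxp^*$. On the complexification $V_\CC=\CC^2\otimes\CC^2$ this reads
$$g(\xi\otimes\xi')=p\xi\otimes\overline{p}\xi'.$$
We use the same letter for a non--zero vector of $\CC^2$ and its class in $\PP^1\CC$. The real null lines are spanned by the vectors $\xi\otimes\overline{\xi}$. The totally isotropic planes of $V_\CC$ are the
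$$E_\xi:=\xi\otimes\CC^2$$
and their complex conjugates $\overline{E_\xi}=\CC^2\otimes\overline{\xi}$. We will use three immediate properties.
\begin{enumerate}[(S1)]
\item A totally isotropic plane meets its conjugate in exactly a line.
\item A real linear form that vanishes on $E_\xi$ vanishes on $E_\xi+\overline{E_\xi}$, hence is a multiple of $\langle\xi\otimes\overline{\xi},\cdot\rangle$.
\item If $\xi\neq\eta$ in $\PP^1\CC$, then $V_\CC=E_\xi\oplus E_\eta$.
\end{enumerate}
Given distinct $g_i\in\Gamma$ with lifts $p_i$, we write
$$\omega_{ij}(\xi):=\det(p_i\xi,p_j\xi).$$
For $i\neq j$ this is a non--zero quadratic form on $\CC^2$, whose roots are the fixed points of $g_i^{-1}g_j$.

\section{Abelian groups}
\label{sec:abelian}

Aligned sets can remain cospherical as $x$ moves. In this section we show that, except for cusp rectangles, they never form a circuit on an \emph{empty} sphere. The base point is arbitrary here.

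\subsection{Loxodromic orbits}

The following can also be extracted from \cite{DP} or \cite{GS}. Our proof adapts the classical parity argument for lattice points on an empty convex curve.

\begin{proposition} \label{prop:cyclic}
Let $\varphi$ be an orientation--preserving loxodromy and let $x,y\in\HH^3$. The points of $\{\varphi^nx\}_{n\in\ZZ}$ nearest to $y$ are affinely independent.
\end{proposition}

\begin{proof}
Let $\ell>0$ and $\theta$ be the translation length and rotation angle of $\varphi$. Split $V$ into a timelike plane, where $\varphi$ is a boost, and a spacelike plane, where it is a rotation. This gives
$$F(n):=\cosh d(y,\varphi^nx)=A\cosh X_n-B\cos Y_n,$$
where $X_n=n\ell-s$ and $Y_n=n\theta-t$, for constants $A>0$, $B\geq 0$ and $s,t\in\RR$. If $B=0$, then $F$ is strictly convex and has at most two minimizers in $\ZZ$, so we are done. Assume $B>0$; in particular $x$ is not on the axis. Let $R:=\min_\ZZ F$ and $\delta:=(A+B-R)/2$. For all $n\in\ZZ$,
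\begin{equation} \label{eq:half}
\frac{F(n)-R}{2}=A\sinh^2\frac{X_n}{2}+\delta-B\cos^2\frac{Y_n}{2}~\geq~0.
\end{equation}
We first show that $F$ has at most four minimizers.

{\bf Case 1: $\delta<0$.} By (\ref{eq:half}), we have $\sqrt{B}\,|\cos\frac{Y_n}{2}|<\sqrt{A}\,\sinh\frac{|X_n|}{2}$ for all $n$. Choose $n$ with $X_n\leq 0\leq X_{n+1}$. Then
\begin{align*}
\sqrt{B}\,\Big|\sin\frac{\theta}{2}\Big|
&\leq\sqrt{B}\left(\Big|\cos\frac{Y_n}{2}\Big|+\Big|\cos\frac{Y_{n+1}}{2}\Big|\right)\\
&<\sqrt{A}\left(\sinh\frac{|X_n|}{2}+\sinh\frac{X_{n+1}}{2}\right)\leq\sqrt{A}\,\sinh\frac{\ell}{2}.
\end{align*}
Consequently, for every $k\in\ZZ$,
$$F(k+1)+F(k-1)-2F(k)=4A\cosh X_k\,\sinh^2\frac{\ell}{2}+4B\cos Y_k\,\sin^2\frac{\theta}{2}>0.$$
Thus $F$ is strictly convex on $\ZZ$ and has at most two minimizers.

{\bf Case 2: $\delta\geq 0$.} Define
$$u(X):=2\arcsin\sqrt{\frac{A\sinh^2(X/2)+\delta}{B}}$$
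on the interval $I$ where the radicand is at most $1$. The function $u$ is strictly convex, being a convex, strictly increasing function of the strictly convex function $|\sinh(X/2)|$. For $|Y|\leq\pi$, the quantity $A\sinh^2\frac{X}{2}+\delta-B\cos^2\frac{Y}{2}$ vanishes exactly when $X\in I$ and $|Y|=\pi-u(X)$. It is negative when $X\in I$ and $|Y|<\pi-u(X)$.

To each minimizer $n$, attach an integer $k$ such that $|Y_n+2\pi k|\leq\pi$. If there were five minimizers, two of the pairs $(n,k)$ would be congruent modulo $2$. Their midpoint $(n',k')\in\ZZ^2$ would satisfy $|Y_{n'}+2\pi k'|<\pi-u(X_{n'})$, by strict convexity of $u$. This contradicts (\ref{eq:half}).

It remains to exclude four minimizers $n_1<n_2<n_3<n_4$ with a non--trivial relation $\sum c_i\varphi^{n_i}x=0$, $\sum c_i=0$. Since $x$ is not on the axis, such a relation gives $\sum c_iG(n_i)=0$ for every function $G$ in the span of $1$, $e^{\pm n\ell}$ and $e^{\pm in\theta}$. The four points project to the timelike plane as four points in order along a branch of a hyperbola. Hence the $c_i$ are non--zero and alternate in sign. Take
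$$G(n):=F(n_1+n_3-n)-R.$$
This function is non--negative on $\ZZ$ and vanishes at $n_1$ and $n_3$. As $c_2$ and $c_4$ have the same sign, it also vanishes at $n_4$. Then $n_1+n_3-n_4$, which is less than $n_1$, is a fifth minimizer: absurd.
\end{proof}

\subsection{Parabolic orbits}

\begin{proposition} \label{prop:lattice}
If $\Gamma_\xi$ is parabolic and $N(x,y)\cap g\Gamma_\xi$ has at least four elements, then this set is a cusp rectangle.
\end{proposition}

\begin{proof}
Put $g\xi$ at infinity in the upper half--space. Then $g\Gamma_\xi x$ is a translate of a discrete subgroup of $\CC$, lying in a horizontal plane. On that plane, the distance to $y$ is an increasing function of the Euclidean distance to the vertical projection of $y$. Our points are therefore the lattice points on an empty circle, and the lattice has rank two. It is classical that a Delaunay cell of a planar lattice is either a triangle or a rectangle whose sides form a basis.
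\end{proof}

\section{Persistent circuits}
\label{sec:persistent}

The goal of this section is

\begin{proposition} \label{prop:aligned}
Every circuit at a generic point is aligned.
\end{proposition}

Throughout, $S=\{g_0,\dots,g_m\}$ is a circuit at the generic point $x_0$, and $p_i\in SL_2(\CC)$ lifts $g_i$. We often refer to the elements of $S$ by their indices.

\subsection{Four elements}

Suppose $m=3$. Compare \cite{Ka}, where edges of the tiling are treated by other means. The vectors $g_ix$ are linearly dependent for all $x\in V$. Taking $x=\xi\otimes\overline{\xi}$, we see that the four points $p_i\xi\in\PP^1\CC$ lie on a circle for every $\xi$. Their cross--ratio is a rational function of $\xi$ with real values, so it is constant. By the relation $\omega_{01}\omega_{23}-\omega_{02}\omega_{13}+\omega_{03}\omega_{12}=0$, the three non--zero quartics
$$\omega_{01}\omega_{23}~,\quad\omega_{02}\omega_{13}~,\quad\omega_{03}\omega_{12}$$
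are then proportional. A root of $\omega_{01}$ is thus a root of $\omega_{02}$ or $\omega_{13}$, which makes $\{0,1,2\}$ or $\{0,1,3\}$ aligned. By symmetry, every pair lies in an aligned triple. Say $\{0,1,2\}$ is aligned. An aligned triple containing $\{0,3\}$ shares two elements with it, so $S$ is aligned.

\subsection{Five elements: the relation and the center}

From now on $m=4$. Let $C:=\{c\in\RR^5~|~\sum c_i=0\}$, and for $x\in V$ define
$$L(x):C\rightarrow V,\qquad c\mapsto\sum_{i=0}^4c_i\,g_ix.$$
In bases, $L(x)$ is a $4\times 4$ matrix of linear forms. It is singular for all $x$ and has rank $3$ at $x_0$. Its adjugate is therefore a matrix of cubic forms, of rank one over the field of rational functions. By unique factorization, the adjugate has the form
$$z\longmapsto f(x)\,\langle y(x),z\rangle\,c(x).$$
Here $f$ is a homogeneous real polynomial, and $c:V\rightarrow C$ and $y:V\rightarrow V$ are homogeneous polynomial maps, each with coprime coordinates. (Such factorizations are a standard tool for spaces of singular matrices, for which see \cite{EH}.) We obtain, identically in $x$,
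\begin{gather}
\sum_{i=0}^4c_i(x)\,g_ix=0, \label{eq:relation}\\
\langle y(x),g_ix\rangle=\langle y(x),g_0x\rangle\quad\text{for all }i. \label{eq:center}
\end{gather}
The adjugate does not vanish at $x_0$. So $c(x_0)$ is the affine relation of the circuit, and \emph{all five $c_i$ are non--zero polynomials}. Likewise $y(x_0)$ is a non--zero multiple of the center of the sphere, hence is \emph{timelike}. Finally, $\deg c+\deg y\leq 3$, so
$$\deg c\leq 1\quad\text{or}\quad\deg y\leq 1.$$
We will show that the first alternative forces $S$ to be aligned, and that the second cannot occur.

\subsection{Relations of low degree}

\begin{claim}
If $\deg c=0$, then $S$ is aligned.
\end{claim}

\begin{proof}
By (\ref{eq:relation}), we have $\sum c_i\,p_ixp_i^*=0$ for every complex matrix $x$. Reading this entry by entry gives $\sum c_i|\lambda(p_i)|^2=0$ for every complex linear form $\lambda$ on $2\times2$ matrices. After changing the sign of $c$, at most two of the $c_i$ are negative, and the others are positive. If $\lambda$ vanishes on the $p_i$ with $c_i<0$, it therefore vanishes on all the $p_i$. So the $p_i$ span a space of dimension at most two. Each $p_0^{-1}p_i$ is then a combination of the identity and $p_0^{-1}p_1$, and these matrices share an eigenvector.
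\end{proof}

\begin{claim}
If $\deg c=1$, then $S$ is aligned.
\end{claim}

\begin{proof}
The $c_i$ are real linear forms without a common factor. By (S2), they cannot all vanish on the same plane $E_\xi$. On that plane, (\ref{eq:relation}) becomes
\begin{equation} \label{eq:spinor}
\sum_{i=0}^4c_i(\xi\otimes\xi')\;p_i\xi\otimes\overline{p_i}\xi'=0\qquad\text{for all }\xi'\in\CC^2.
\end{equation}

We first prove that
\begin{itemize}
\item[($*$)] if a pair lies in no aligned triple of $S$, the complementary triple is aligned.
\end{itemize}
Say the pair is $\{0,1\}$, and let $\xi$ be a root of $\omega_{01}$. By assumption, $\omega_{0k}(\xi)\neq 0$ for $k=2,3,4$. Applying $\det(p_0\xi,\cdot)$ to the first factor of (\ref{eq:spinor}) yields
\begin{equation} \label{eq:three}
\sum_{k=2}^4\omega_{0k}(\xi)\,c_k(\xi\otimes\xi')\;\overline{p_k}\xi'=0.
\end{equation}
The coefficients of (\ref{eq:three}) are linear in $\xi'$, and are not all identically zero. Otherwise only the terms $i=0,1$ would remain in (\ref{eq:spinor}). Since $\overline{p_0}\xi'$ and $\overline{p_1}\xi'$ are independent for most $\xi'$, the forms $c_0,c_1$ would vanish on $E_\xi$ as well.

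On the other hand, for most $\xi'$ the only relation among the three vectors $\overline{p_k}\xi'$ has coefficients proportional to the quadratic forms
$$\det(\overline{p_3}\xi',\overline{p_4}\xi')~,\quad\det(\overline{p_4}\xi',\overline{p_2}\xi')~,\quad\det(\overline{p_2}\xi',\overline{p_3}\xi').$$
If these had no common root, every non--zero polynomial relation would be a polynomial multiple of this one, and would have degree at least two. So they have a common root $\xi'$. Then $g_2,g_3,g_4$ agree at the point $\overline{\xi'}$, which proves ($*$).

Suppose that no four elements of $S$ are aligned. Two aligned triples then share at most one element, so there are at most two of them. Each contains three pairs and is complementary to one. This accounts for at most eight of the ten pairs, contradicting ($*$).

We may thus assume that $\{1,2,3,4\}$ is aligned. It is loxodromic by Observation \ref{obs:parabolic}, so $g_1,\dots,g_4$ agree at two points $\xi^+,\xi^-$. If $S$ is not aligned, then $\omega_{01}(\xi^\pm)\neq 0$. Applying $\det(p_1\xi^\pm,\cdot)$ to (\ref{eq:spinor}) at $\xi=\xi^\pm$ shows that $c_0$ vanishes on $E_{\xi^+}$ and $E_{\xi^-}$. By (S3) we get $c_0=0$, a contradiction.
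\end{proof}

\subsection{Centers of low degree}

If $y$ were constant, (\ref{eq:center}) would give $g_1^{-1}y=g_0^{-1}y$ with $y$ timelike. This is impossible, as $\Gamma$ acts freely on $\HH^3$. Proposition \ref{prop:aligned} will therefore follow from

\begin{claim}
The map $y$ is not linear.
\end{claim}

\begin{proof}
Suppose that it is. Multiplying $S$ on the left by $g_0^{-1}$, we may assume $g_0=1$. Write $y(x)=Bx$, and let $T$ be the adjoint of $B$ for the Lorentzian product. Polarizing (\ref{eq:center}), we find that each $g\in\{g_1,\dots,g_4\}$ satisfies
\begin{equation} \label{eq:skew}
\langle z,T(g-1)z'\rangle+\langle z',T(g-1)z\rangle=0\qquad\text{for all }z,z'\in V.
\end{equation}
We will see that $T$ does not have enough invariant subspaces to allow four solutions.

{\bf Step 1: the kernel of $T$ has dimension at most one.} It suffices to prove this for $B$. The vector $y_0:=Bx_0$ is timelike. By (\ref{eq:center}) at the points of $x_0+\ker B$, each $g_i^{-1}y_0-y_0$ is orthogonal to $\RR x_0\oplus\ker B$. If $\dim\ker B\geq 2$, the five distinct points $g_i^{-1}y_0$ lie on a line. But a line meets a sheet of a hyperboloid $\langle\cdot,\cdot\rangle=\text{const}<0$ at most twice.

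{\bf Step 2: an invariant subspace for each $g$.} Let $W_g:=\mathrm{im}(g-1)$, the orthogonal complement of $\ker(g-1)$. Taking $z\in\ker(g-1)$ in (\ref{eq:skew}) shows that $T(W_g)\subset W_g$. On $W_g$ we use the bilinear form of Wall \cite{Wa},
$$\chi_g(w,w'):=\langle z,w'\rangle\qquad\text{where }w=(g-1)z.$$
It is well--defined and non--degenerate. The pair $(W_g,\chi_g)$ determines $g$, because $(g-1)z$ is the only $w\in W_g$ such that $\chi_g(w,\cdot)=\langle z,\cdot\rangle$ on $W_g$. Expanding $\langle gz-z,gz'-z'\rangle$, and rewriting (\ref{eq:skew}), we get
\begin{gather}
\chi_g(w,w')+\chi_g(w',w)=-\langle w,w'\rangle, \label{eq:wall1}\\
\chi_g(w,Tw')+\chi_g(w',Tw)=0. \label{eq:wall2}
\end{gather}

Consider an eigenspace $P$ of $T$ in $W_g\otimes\CC$, with non--zero eigenvalue. By (\ref{eq:wall1}) and (\ref{eq:wall2}), it is totally isotropic. Since $T$ is real, $\overline{P}$ is an eigenspace too, so it either equals $P$ or meets $P$ trivially. By (S1), $P$ cannot be a plane, so it is a null line. Together with Step 1, this shows that all eigenspaces of $T$ in $W_g\otimes\CC$ are lines. Hence $T$ has a cyclic vector in $W_g\otimes\CC$.

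{\bf Step 3: the four subspaces $W_g$ are distinct.} Suppose $W_g=W_h$ and put $Z:=\chi_g-\chi_h$. By (\ref{eq:wall1}) the form $Z$ is alternating, and then (\ref{eq:wall2}) gives $Z(w,Tw')=Z(Tw,w')$. For a cyclic vector $w$, it follows that
$$Z(T^aw,T^bw)=Z(T^bw,T^aw)=-Z(T^aw,T^bw)\qquad\text{for all }a,b\geq 0.$$
So $Z=0$, and $g=h$.

{\bf Step 4: three planes.} There are three possibilities for $W_g$.
\begin{itemize}
\item If $g$ is a loxodromy with non--trivial rotation, then $W_g=V$.
\item If $g$ is a pure translation along an axis, then $W_g$ is the plane spanned by its two fixed null lines.
\item If $g$ is parabolic with fixed null line $\nu$, then $W_g$ is a plane with $\nu\subset W_g\subset\nu^\perp$.
\end{itemize}
By Step 3, we may assume that $W_1,W_2,W_3$ are distinct planes, where $W_i:=W_{g_i}$. In each of them, the only null lines, even over $\CC$, are the fixed points at infinity of $g_i$. Moreover, $T$ is invertible on $W_i$. Indeed, the alternating form $\chi_{g_i}(\cdot,T\cdot)$ on a plane is either non--degenerate or zero, and the second case would give $W_i\subset\ker T$, against Step 1. By Step 2, \emph{every eigenline of $T$ in $W_i\otimes\CC$ is a real null line fixed by $g_i$.}

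Suppose first that the three planes meet pairwise in $\{0\}$. Then $V=W_1\oplus W_2$. Decompose a real eigenvector $w_3\in W_3$ as $w_1+w_2$. Both summands are non--zero eigenvectors of $T$. Thus $w_1$, $w_2$ and $w_1+w_2$ are all null. Real null vectors which are orthogonal are proportional, so this is impossible.

Hence two of the planes, say $W_1$ and $W_2$, meet in a line $\nu$. This is an eigenline, so it is a common fixed point of $g_1$ and $g_2$. These elements are not translations along the same axis, since $W_1\neq W_2$. They are therefore parabolic, and $W_1+W_2=\nu^\perp$ is invariant under $T$. The non--zero invariant subspace $W_3\cap\nu^\perp$ contains an eigenline, which is real and null, hence equal to $\nu$. So $g_3$ fixes $\nu$ as well, and $\{g_0,g_1,g_2,g_3\}$ is a parabolic aligned set. This contradicts Observation \ref{obs:parabolic}.
\end{proof}

Proposition \ref{prop:aligned} is proved.

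\section{The generic Delaunay decomposition}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\notin\Sigma$ and $y\in\HH^3$, and write $N:=N(x,y)$. If $Nx$ is affinely independent, we are in case (i). Otherwise $N$ contains a circuit $S$ at $x$.

By Proposition \ref{prop:aligned}, any such $S$ lies in a coset $g\Gamma_\xi$. The points of $Sx$ are nearest to $y$ in $\Gamma x$, hence also in $g\Gamma_\xi x$. If $\Gamma_\xi$ were generated by a loxodromy $\varphi$, then Proposition \ref{prop:cyclic}, applied to $\varphi$, $x$ and $g^{-1}y$, would make them independent. So $\Gamma_\xi$ is parabolic. By Proposition \ref{prop:lattice}, $S=N\cap g\Gamma_\xi$ is a cusp rectangle.

Suppose that $N\smallsetminus S$ contains two elements. Together with three elements of $S$, they give five points in an affine hyperplane, and hence contain a circuit $S'$. By the previous paragraph, $S'$ is also the intersection of $N$ with a coset of a stabilizer. It shares at least two elements with $S$, so the two cosets agree and $S'=S$. But $S'$ omits an element of $S$. This contradiction shows that we are in case (ii).
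\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Since $M$ is closed, the Delaunay cells tile $\HH^3$ and $\Gamma$ has no parabolics. By Theorem \ref{thm:main}, all cells are simplices for almost every $x$. To see that this condition is open, suppose that $x_n\rightarrow x$ and that each $N(x_n,y_n)x_n$ is dependent. Translating by $\Gamma$ and passing to a subsequence, we may assume that $y_n\rightarrow y$ and that $N(x_n,y_n)$ is a fixed set $N$. Then $N\subset N(x,y)$ and $Nx$ is dependent.
\end{proof}

\section{Counterexamples}
\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. In the first example it is Proposition \ref{prop:aligned} that has no analogue; in the second it is Proposition \ref{prop:cyclic}.

\subsection{A non--orientable three--manifold}

We work in the upper half--space. Let $\zeta=e^{i\pi/3}$, let $\Lambda=\ZZ[\zeta]$ act by translations, and let $c=(1+\zeta)/3$ be the center of the triangle $0,1,\zeta$. Note that $2c\notin\Lambda$. For $z\in\CC$, denote by $D_z$ the closed half--ball of Euclidean radius $\varepsilon$ centered at $z$. Let $r$ be the reflection in the hemisphere bounding $D_0$, and define
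$$k(w):=r(w+2c).$$
This isometry reverses orientation, and maps the complement of $D_{-2c}$ onto the interior of $D_0$.

For small $\varepsilon$, the half--balls centered at the points of $\Lambda\cup(\Lambda-2c)$ are disjoint. By Klein's combination theorem, $\Gamma:=\langle\Lambda,k\rangle$ is discrete and isomorphic to $\Lambda*\ZZ$, hence torsion--free. Moreover, if $x$ lies outside these half--balls, then every point of $\Gamma x\smallsetminus(x+\Lambda)$ lies inside one of them.

Let $x=(z,h)$ range over the open set $|z+c|<\varepsilon/2$, $1<h<2$. Let $y$ be the point of the mirror of $r$ lying above $z+c$; its height is between $\varepsilon/2$ and $\varepsilon$. The points of $x+\Lambda$ nearest to $y$ are
$$x~,\quad x+1~,\quad x+\zeta,$$
whose horizontal distance to $y$ is $|c|$. Their hyperbolic distance to $y$ is $R=\log(1/\varepsilon)+O(1)$. By contrast, a half--ball centered in $(\Lambda\smallsetminus\{0\})\cup(\Lambda\pm2c)$ is at distance at least $2\log(1/\varepsilon)-O(1)$ from $y$, which exceeds $R$ for small $\varepsilon$.

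Only the orbit points inside $D_0$ remain. They have the form $k(w)$ with $w\in\Gamma x$ outside $D_{-2c}$, and since $r$ fixes $y$,
$$d(y,k(w))=d(y,w+2c).$$
If $w\notin x+\Lambda$, then $w+2c$ lies in one of the distant half--balls above. If $w=x+\lambda$, then the horizontal distance from $w+2c$ to $y$ is $|\lambda+c|$. Its minimum is $|c|$, attained for $\lambda\in\{0,-1,-\zeta\}$. Thus exactly six orbit points are nearest to $y$. This proves Theorem \ref{thm:counter}(a).

\subsection{Higher dimensions}

Let $d\geq 4$ and split $\RR^{d+1}=\RR^{1+1}\oplus\RR^2\oplus\RR\oplus\RR^{d-4}$. Let $\varphi$ act by a boost of length $\ell$ on the first summand, by a rotation of angle $\pi/3$ on the second, and by $-1$ on the third. If $d\geq 5$, let it act on the last summand by a reflection, so that $\varphi$ preserves orientation. Put
\begin{gather*}
F(n):=\cosh n\ell+B\cos\frac{n\pi}{3}+C(-1)^n,\qquad\text{where}\\
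B:=\frac{2}{3}(\cosh3\ell-\cosh\ell)~,\qquad C:=\frac{1}{2}(\cosh\ell-\cosh2\ell+B).
\end{gather*}
These constants are chosen so that $F(1)=F(2)=F(3)$. We check that the minimizers of the even function $F$ on $\ZZ$ are exactly $\pm1,\pm2,\pm3$. First,
$$F(0)-F(2)=(\cosh3\ell-\cosh2\ell)-(\cosh\ell-1)>0.$$
Next, $B>0$. For even $n\geq4$ we have $\cos\frac{n\pi}{3}\geq-\frac{1}{2}$, so $F(n)>F(2)$. For odd $n\geq5$ we have $\cos\frac{n\pi}{3}\geq-1$, so $F(n)>F(3)$.

Fix a bounded open set $U\subset\HH^d$ on which the components of $x$ in the second and third summands stay bounded away from zero. For $x\in U$, there is a vector $y$ in the sum of the first three summands such that $F(n)=-\langle y,\varphi^nx\rangle$ for all $n$. Its first component is future timelike, of Lorentzian length bounded below, and its other components are $O(|B|+|C|)$. Since $B$ and $C$ tend to $0$ with $\ell$, we can fix $\ell$ so small that $y$ is timelike for all $x\in U$. The six points $\varphi^nx$ with $1\leq|n|\leq3$ are then the vertices of a Delaunay cell.

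Finally, the coordinates of $\varphi^nx$, as functions of $n$, lie in the six--dimensional space spanned by $1$, $e^{\pm n\ell}$, $\cos\frac{n\pi}{3}$, $\sin\frac{n\pi}{3}$ and $(-1)^n$. The non--zero element $F-F(1)$ of this space vanishes at our six integers, so the six evaluation functionals are linearly dependent. Hence the six vertices are affinely dependent. Theorem \ref{thm:counter} is proved.

\end{document}
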